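\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[A short proof of the C.L.T. for a tagged particle]{A short proof of the central limit theorem for a tagged particle in asymmetric simple exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the functional central limit theorem for a tagged particle in the one-dimensional asymmetric simple exclusion process in equilibrium at density $\alpha$. We show that, for all $t\le N$, its position is within $N^{1/3+\epsilon}$ of $1/\alpha$ times the initial number of holes in $[0,(p-q)\alpha t]$. The limit theorem then follows from Donsker's theorem, and the dependence on the initial configuration holds in every time scale $N^{1+\gamma}$ with $\gamma<1/2$. The proof rests on two elementary lemmas about the height function.
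\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is a system of particles on $\Z$, at most one per site. Each particle tries to step to the right at rate $p$ and to the left at rate $q=1-p$, where $p\neq q$. A step is carried out only when the target site is vacant. For each density $\alpha$, the Bernoulli product measure $\nu_\alpha$ is invariant \cite{L}. We place a particle at the origin, fill the other sites according to $\nu_\alpha$, and follow the position $X_t$ of that particle.

Kipnis \cite{K} proved that $X_t$ is asymptotically Gaussian, by viewing the gaps between particles as a series of queues and using positive association. Ferrari \cite{F} showed that, on the scale $\sqrt t$, the position is determined by the initial configuration. Ferrari and Fontes \cite{FF2} obtained convergence to Brownian motion from an approximation of $X_t$ by a Poisson process. That approximation rests on their theorem about the output of infinitely many queues \cite{FF1}.

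Gon\c{c}alves \cite{G}, following Jara and Landim \cite{JL}, derived the functional limit theorem from the fluctuations of the density and the current, with a separate tightness argument in the queueing picture. By means of a multi-scale Boltzmann--Gibbs principle, she also proved that the dependence on the initial configuration survives at times $N^{1+\gamma}$ for $\gamma<1/3$, the expected range being $\gamma<1/2$. A shorter route to that principle was found by Gon\c{c}alves, Jara and Simon \cite{GJS}.

The range $\gamma<1/2$ reflects the cube root fluctuations of the current along characteristics. Bal\'azs and Sepp\"al\"ainen \cite{BS1,BS2} established these fluctuations by tracking second class particles. Landon and Sosoe \cite{LS} proved exponential tail bounds, by working with the stochastic six vertex model and passing to a limit. Their bounds are stronger than Proposition \ref{prop:char} below, and our theorems could be deduced from them. What is new here is the proof, which uses none of the results just listed.

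In this paper the limit theorem, including tightness, and the dependence on the initial configuration in all these time scales come from one estimate. It is obtained from two lemmas: an exact exponential moment, given by a telescoping sum, and an approximate rule for the minimum of two heights, proved by induction over the clock rings. Apart from the construction of the process, we need only the inequalities of Markov and Hoeffding and Donsker's theorem. We use no queues, association, Boltzmann--Gibbs principle, spectral gap or auxiliary lattice model, and we never estimate the position of a second class particle.

Both lemmas have precedents. Lemma \ref{lem:mgf} is the ASEP form of an identity of Rains \cite{R}. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} turned that identity into tail bounds for last passage percolation by perturbing the boundary parameters, and we follow their strategy. The closest earlier work is \cite{LS}, which does so for the six vertex model and observes that it is unclear how to apply the method directly on the line. Shock measures under a current-tilted generator were studied by Belitsky and Sch\"utz \cite{BeS}. For $q=0$, Lemma \ref{lem:min} follows from Sepp\"al\"ainen's envelope property \cite{S}. For $q>0$, related bounds on the order of second class particles appear in \cite{BS2} and \cite[Appendix B]{QS}. Our proof of it uses the exponential transform of G\"artner \cite{Ga}. The passage from the current to the tagged particle uses the order of the particles, as in \cite{JL,G}.

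The results are stated in Section 2. Sections 3 and 4 contain the two lemmas, and Section 5 combines them. Section 6 treats the tagged particle. Section 7, which is not needed for the tagged particle, recovers the density fluctuations.

\section{Statement of Results}

The ASEP is the Markov process $\eta_t$ on $\{0,1\}^{\Z}$ whose generator acts on local functions by
\begin{gather*}
Lf(\eta)=\sum_{y\in\Z}c_y(\eta)\,[f(\eta^{y,y+1})-f(\eta)],\\
c_y(\eta)=p\,\eta(y)(1-\eta(y+1))+q\,\eta(y+1)(1-\eta(y)),
\end{gather*}
where $\eta^{y,y+1}$ is $\eta$ with the values at $y$ and $y+1$ exchanged. We write $\PP_\mu$ and $\EE_\mu$ for the process started from $\mu$. Time is never speeded up.

Fix $\alpha\in(0,1)$, let $\nu_\alpha^*=\nu_\alpha(\,\cdot\mid\eta(0)=1)$, and put
\[
\chi=\alpha(1-\alpha),\qquad v=(p-q)(1-2\alpha),\qquad w=(p-q)(1-\alpha).
\]

\begin{theorem}\label{th:clt}
Let $p\ne q$. Under $\PP_{\nu_\alpha^*}$, the process
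\[
\frac{X_{tN}-wtN}{\sqrt{N|p-q|(1-\alpha)}},\qquad t\ge0,
\]
converges weakly in $D(\R^+,\R)$ to standard Brownian motion as $N\to\infty$.
\end{theorem}

This is Theorem 2.3 of \cite{G} (we use the numbering of the arXiv version), and it contains the law of large numbers. Reflection of $\Z$ exchanges $p$ and $q$, so from now on we assume $p>q\ge0$. We deduce Theorem \ref{th:clt} from a bound on
\[
R_t=X_t-\frac1\alpha\sum_{x=1}^{\lfloor(p-q)\alpha t\rfloor}(1-\eta_0(x)).
\]

\begin{theorem}\label{th:dep}
For every $\epsilon>0$ and $m\ge1$ there is a constant $C$ such that, for all $N\ge1$,
\[
\EE_{\nu_\alpha^*}\Big[\sup_{t\le N}|R_t|^m\Big]\le CN^{m(1/3+\epsilon)}.
\]
\end{theorem}

Replacing $N$ by $\lceil TN^{1+\gamma}\rceil$, and noting that $(1+\gamma)/3<1/2$ when $\gamma<1/2$, we get the following. It contains Corollaries 2.4 and 2.7 of \cite{G}.

\begin{corollary}\label{cor:long}
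For every $0\le\gamma<1/2$, $T>0$ and $m\ge1$,
\[
\lim_{N\to\infty}\EE_{\nu_\alpha^*}\Big[\sup_{t\le T}\Big|\frac{R_{tN^{1+\gamma}}}{\sqrt N}\Big|^m\Big]=0.
\]
\end{corollary}

The same estimate controls the density fluctuation field, defined on Schwartz functions $G$ by
\[
Y^{N,\gamma}_t(G)=\frac1{\sqrt N}\sum_{x\in\Z}G\Big(\frac{x-vtN^{1+\gamma}}N\Big)\big(\eta_{tN^{1+\gamma}}(x)-\alpha\big).
\]
Let $K_0=u^2-\partial_u^2$. Let $\mathcal H_k$ be the completion of the Schwartz space for the norm $\|G\|_k^2=\langle G,K_0^kG\rangle_{L^2}$, and let $\mathcal H_{-k}$ be its dual.

\begin{theorem}\label{th:field}
For every $k\ge2$, $0\le\gamma<1/2$ and $T>0$,
\[
\lim_{N\to\infty}\EE_{\nu_\alpha}\Big[\sup_{t\le T}\|Y_t^{N,\gamma}-Y_0^{N,\gamma}\|_{-k}^2\Big]=0.
\]
Consequently $Y^{N,\gamma}$ converges weakly in $D(\R^+,\mathcal H_{-k})$ to a process that is constant in time and equal to a white noise of variance $\chi$.
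\end{theorem}

For $\gamma<1/3$ the convergence is Theorem 2.5 of \cite{G}. The Boltzmann--Gibbs principle used there is not needed, and we do not reprove it.

We say that events $A_N$ hold \emph{with overwhelming probability} (w.o.p.) if $\PP(A_N^c)=O(N^{-m})$ for every $m$. If the events depend on other parameters, such as a time or a site, the bound must be uniform in them. Thus polynomially many such events hold simultaneously w.o.p. Constants $C$ may depend on $p,\alpha,\epsilon,m$ and $T$.

\section{An Exponential Moment of the Height}

We construct the process as follows. Each bond $[x,x+1]$ has a Poisson clock of rate one, and at each ring a coin is tossed. With probability $p$ the pair $(\eta(x),\eta(x+1))$ is put in increasing order, and with probability $q$ in decreasing order. The bonds that do not ring before time $t$ cut $\Z$ into finite blocks, and in each block we proceed ring by ring. Using the same clocks and coins for several initial configurations preserves their sitewise order.

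Define the \emph{height} $h_t:\Z\to\Z$ by letting $h_t(0)$ be the net number of jumps from $0$ to $1$ up to time $t$, and
\[
h_t(x-1)-h_t(x)=\eta_t(x).
\]
A jump from $x$ to $x+1$ raises $h(x)$ by one, the reverse jump lowers it by one, and no other height changes.

Let $\psi(a)=\log(1+e^a)$. For $a,b\in\R$, let $\mu_{a,b}$ be the product measure with density $\psi'(a)$ on $\{x\le0\}$ and density $\psi'(b)$ on $\{x\ge1\}$.

\begin{lemma}\label{lem:mgf}
For all $a,b\in\R$, $t\ge0$ and $x\in\Z$,
\[
\EE_{\mu_{a,b}}\big[e^{(b-a)h_t(x)}\big]=e^{\Phi(b)-\Phi(a)},\qquad\text{where }\ \Phi=(p-q)t\,\psi'-x\,\psi .
\]
\end{lemma}

\begin{proof}
Put $\theta=b-a$ and $\mu=\mu_{a,b}$. By the Feynman--Kac formula, the operators $P_tf(\eta)=\EE_\eta[e^{\theta h_t(0)}f(\eta_t)]$ form a strongly continuous semigroup on the continuous functions. Its generator $\tilde L$ is obtained from $L$ by multiplying $f(\eta^{0,1})$ by $e^{\theta(\eta(0)-\eta(1))}$. The local functions are a core for $L$ \cite[Theorem I.3.9]{L}. Since $\tilde L-L$ is bounded, they are a core for $\tilde L$ as well.

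The exchange $\eta\mapsto\eta^{y,y+1}$ preserves $\mu$ if $y\ne0$. If $y=0$, it multiplies the weight of $\eta$ by exactly the factor $e^{\theta(\eta(0)-\eta(1))}$. After this change of variables, every bond therefore contributes to $\int\tilde Lf\,d\mu$ the amount
\[
\int[c_y(\eta^{y,y+1})-c_y(\eta)]f\,d\mu=(p-q)\int[\eta(y+1)-\eta(y)]f\,d\mu .
\]
If $f$ depends only on the sites in $(-n,n)$, with $n\ge1$, we sum over $-n\le y<n$ and get
\[
\int\tilde Lf\,d\mu=(p-q)\int[\eta(n)-\eta(-n)]f\,d\mu=\kappa\int f\,d\mu,
\]
where $\kappa=(p-q)(\psi'(b)-\psi'(a))$. The equality of the two ends extends from the core to the domain of $\tilde L$. Hence $\frac d{dt}\int P_tf\,d\mu=\kappa\int P_tf\,d\mu$, that is,
\[
\EE_\mu\big[e^{\theta h_t(0)}f(\eta_t)\big]=e^{\kappa t}\int f\,d\mu\qquad\text{for local }f.
\]
Take $f=\prod_{0<y\le x}e^{-\theta\eta(y)}$ if $x\ge0$, and $f=\prod_{x<y\le0}e^{\theta\eta(y)}$ if $x<0$. In both cases $f(\eta_t)=e^{\theta(h_t(x)-h_t(0))}$ and $\int f\,d\mu=e^{-x(\psi(b)-\psi(a))}$.
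\end{proof}

\section{The Minimum of Two Heights}

In this section we show that a height which starts as the minimum of two others never falls far below their minimum.

\begin{lemma}\label{lem:min}
Let $\eta_0^-\le\eta_0^+$, and let $\eta_0$ agree with $\eta_0^-$ on $\{x\le0\}$ and with $\eta_0^+$ on $\{x\ge1\}$. Run the three processes with the same clocks and coins, and call their heights $h^-$, $h^+$ and $h$. Put $r=1/(2p)<1$. Then, for all $t\ge0$, $x\in\Z$ and $\ell\ge0$,
\[
\PP\big(h_t(x)\le\min\{h_t^-(x),h_t^+(x)\}-\ell\big)\le2r^\ell .
\]
\end{lemma}

\begin{proof}
At all times $\eta^-\le\eta\le\eta^+$. Call a ring \emph{hidden} if $\eta^-=0$ and $\eta^+=1$ at both sites of its bond. Whether a ring is hidden is decided by the past, and the coin of a hidden ring has no effect on $\eta^\pm$. So the joint law is unchanged if, at hidden rings, $\eta$ uses fresh independent coins.

Fix the clocks and the original coins, and with them the trajectories of $\eta^\pm$. Let $\mathbf E$ denote the average over the fresh coins, and set
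\[
Z_t(x)=\mathbf E\,r^{h_t(x)},\qquad V_t(x)=r^{h_t^-(x)}+r^{h_t^+(x)}.
\]
We claim that $Z_t\le V_t$. The lemma follows by Markov's inequality, because $r^{h_t(x)}\ge r^{-\ell}V_t(x)/2$ on the event in question.

The claim holds at time $0$, since $h_0(x)$ is one of $h_0^\pm(x)$. We argue by induction over the rings in a block. A ring at $[x,x+1]$ changes $Z$ and $V$ only at $x$. All quantities below are evaluated just after the ring.

Suppose the ring is not hidden. It conserves the sum of $\eta^+-\eta^-$ over the two sites, and this sum is at most one. So at one of the two sites $\eta^-=\eta^+$, and there all three configurations agree. Thus, for $y=x-1$ or for $y=x+1$, the three heights have a common increment $d=h(x)-h(y)$. Both $y$ and $d$ are determined by $\eta^\pm$, so
\[
Z(x)=r^dZ(y)\le r^dV(y)=V(x).
\]

Suppose the ring is hidden. For any configuration, averaging over the coin of this one ring gives
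\begin{equation}\label{eq:ring}
\text{average of }r^{h(x)}\ \le\ \frac{r^{h(x-1)}+r\cdot r^{h(x+1)}}{1+r}.
\end{equation}
Indeed, if the two sites are both empty or both occupied, then $h(x)$ does not depend on the coin and \eqref{eq:ring} is an equality. Otherwise $h(x-1)=h(x+1)+1$, and after division by $r^{h(x+1)}$ the inequality reads $pr+q\le2r/(1+r)$. This is equivalent to $(1-r)(pr-q)\ge0$, which is true. Both $\eta^-$ and $\eta^+$ are in the case of equality, and therefore
\[
Z(x)\le\frac{Z(x-1)+rZ(x+1)}{1+r}\le\frac{V(x-1)+rV(x+1)}{1+r}=V(x).\qedhere
\]
\end{proof}

\section{Dependence of the Height on the Initial Configuration}

The aim of this section is to show that, under $\PP_{\nu_\alpha}$, the centered height
\[
H_t(x)=h_t(x)-(p-q)\chi t+\alpha x
\]
is almost constant along lines of slope $v$. For real $y$ put $H_t(y)=H_t(\lfloor y\rfloor)$ and
\[
\Delta_N(y)=\sup_{t\le N}|H_t(y+vt)-H_0(y)|.
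\]
We have $H_0(0)=0$ and $H_t(x-1)-H_t(x)=\eta_t(x)-\alpha$. Since $\eta_t$ has law $\nu_\alpha$, Hoeffding's inequality shows that, for each $\epsilon>0$, each $t$ and each pair of integers $x,x'$,
\begin{equation}\label{eq:hoeff}
|H_t(x)-H_t(x')|\le N^\epsilon|x-x'|^{1/2}\qquad\text{w.o.p.}
\end{equation}

\begin{proposition}\label{prop:char}
For every $\epsilon>0$, under $\PP_{\nu_\alpha}$,
\[
\sup_{|y|\le3N}\Delta_N(y)\le N^{1/3+\epsilon}\qquad\text{w.o.p.}
\]
\end{proposition}

\begin{proof}
We may assume $\epsilon<1/3$. Fix $t\le N$, and first consider a site slightly to the left of $vt$. Put
\[
x=\lfloor vt-N^{2/3+\epsilon}\rfloor,\qquad\theta=N^{-1/3},\qquad s=\chi N^{1/3+\epsilon}.
\]
Define $a$ by $\psi'(a)=\alpha$. The function $\Phi$ of Lemma \ref{lem:mgf} satisfies
\[
\Phi'(a)=(p-q)\chi t-\alpha x,\qquad\Phi''(a)=\chi(vt-x),\qquad\sup|\Phi'''|\le CN.
\]
By Taylor's formula, for $-1\le i\le3$,
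\begin{equation}\label{eq:taylor}
\Phi(a+i\theta)=\Phi(a)+i\theta\,\Phi'(a)+\tfrac12i^2\theta s+O(1).
\end{equation}

For integers $-1\le i,j\le3$, let $\eta^{(i,j)}$ be the process started from $\mu_{a+i\theta,a+j\theta}$, and let $h^{(i,j)}$ be its height. We couple these processes by using the same clocks and coins, and the same independent uniform variables $U_y$. Site $y$ is initially occupied when $U_y$ is smaller than the prescribed density. Put
\[
g_{i,j}=\frac{h_t^{(i,j)}(x)-\Phi'(a)}s ,
\]
so that $g_{0,0}=H_t(x)/s$. Lemma \ref{lem:mgf} and \eqref{eq:taylor} give
\[
\EE\exp\Big\{(j-i)\,\theta s\,\Big(g_{i,j}-\frac{i+j}2\Big)\Big\}\le C.
\]
Let $\delta=1/10$. Since $\theta s=\chi N^\epsilon$, Markov's inequality shows that w.o.p.
\begin{equation}\label{eq:one}
g_{0,2}\le1+\delta,\qquad\text{and}\qquad g_{i,j}\ge\frac{i+j}2-\delta\quad\text{whenever }i>j.
\end{equation}

Now apply Lemma \ref{lem:min} with $\ell=\delta s$, taking for $(\eta^-,\eta,\eta^+)$ the triples
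\[
(\eta^{(j,j-1)},\eta^{(j,j)},\eta^{(j+1,j)})\quad\text{for }j=0,2,\qquad\text{and}\qquad(\eta^{(0,0)},\eta^{(0,2)},\eta^{(2,2)}).
\]
Together with \eqref{eq:one}, it shows that w.o.p.
\begin{gather*}
g_{j,j}\ge\min\{g_{j,j-1},g_{j+1,j}\}-\delta\ge j-\tfrac12-2\delta\qquad(j=0,2),\\
\min\{g_{0,0},g_{2,2}\}\le g_{0,2}+\delta\le1+2\delta.
\end{gather*}
The first line gives $g_{0,0}\ge-0.7$ and $g_{2,2}\ge1.3$. The minimum in the second line is at most $1.2$, so it must be $g_{0,0}$. Hence $|H_t(x)|\le2s$ w.o.p. Moving from $x$ to $\lfloor vt\rfloor$ with \eqref{eq:hoeff}, we obtain
\[
|H_t(vt)|\le CN^{1/3+2\epsilon}\qquad\text{w.o.p.}
\]

The rest is a union bound. The last estimate holds w.o.p.\ for all integers $t\le N$ at once. Also, w.o.p.\ no bond $[x,x+1]$ with $|x|\le N+1$ rings more than $N^\epsilon$ times in any interval $[n,n+1]$ with $n\le N$. On this event $|H_t(vt)-H_n(vn)|\le N^\epsilon+3$ for $t\in[n,n+1]$. Thus $\Delta_N(0)\le CN^{1/3+2\epsilon}$ w.o.p. Finally,
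\begin{equation}\label{eq:shift}
|\Delta_N(y)-\Delta_N(\lfloor y\rfloor)|\le1,\qquad\text{and $\Delta_N(\lfloor y\rfloor)$ has the law of $\Delta_N(0)$}
\end{equation}
by translation invariance. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Central Limit Theorem for the Position of the Tagged Particle}

The height at the site of a particle does not change when that particle, or any other, jumps. So $h_t(X_t)=h_0(0)=0$, which we rewrite as
\begin{equation}\label{eq:tag}
\alpha(X_t-wt)=H_t(X_t).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th:dep}}]
We may assume $\epsilon<1/6$. Since $\nu_\alpha^*\le\alpha^{-1}\nu_\alpha$, whatever holds w.o.p.\ under $\PP_{\nu_\alpha}$ also holds w.o.p.\ under $\PP_{\nu_\alpha^*}$. The number of jumps of the tagged particle up to time $N$ is dominated by a Poisson variable of mean $N$. Therefore the following hold together w.o.p.:
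\begin{itemize}
\item $|X_t-vt|\le3N$ for all $t\le N$;
\item the bound of Proposition \ref{prop:char};
\item the bound \eqref{eq:hoeff} at time $0$, for all $|x|,|x'|\le3N$.
\end{itemize}
Work on this event and let $t\le N$. By \eqref{eq:tag}, and Proposition \ref{prop:char} with $y=X_t-vt$,
\begin{equation}\label{eq:fixed}
|\alpha(X_t-wt)-H_0(X_t-vt)|\le N^{1/3+\epsilon}.
\end{equation}
By \eqref{eq:hoeff} we have $|H_0(X_t-vt)|\le CN^{1/2+\epsilon}$, so \eqref{eq:fixed} gives $|X_t-wt|\le CN^{1/2+\epsilon}$. This bounds the distance from $X_t-vt$ to $(w-v)t=(p-q)\alpha t$. Using \eqref{eq:hoeff} again,
\[
|H_0(X_t-vt)-H_0((p-q)\alpha t)|\le CN^{1/4+3\epsilon/2}\le CN^{1/3+\epsilon}.
\]
Since $H_0(n)=\sum_{x=1}^n(1-\eta_0(x))-(1-\alpha)n$ for integers $n\ge0$, we always have
\begin{equation}\label{eq:R}
\alpha R_t=\alpha(X_t-wt)-H_0((p-q)\alpha t)+O(1).
\end{equation}
Hence $\sup_{t\le N}|R_t|\le CN^{1/3+\epsilon}$ w.o.p.

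In any case, $\sup_{t\le N}|R_t|$ is at most $N$ plus the number of jumps of the tagged particle, so its $2m$-th moment is $O(N^{2m})$. By the Cauchy--Schwarz inequality, the exceptional event contributes $o(1)$ to the $m$-th moment.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:clt}}]
By \eqref{eq:R} and Theorem \ref{th:dep},
\[
\frac{X_{tN}-wtN}{\sqrt N}-\frac{H_0((p-q)\alpha tN)}{\alpha\sqrt N}\longrightarrow0
\]
in probability, uniformly for $t$ in compact sets. Under $\nu_\alpha^*$, the sequence $(H_0(n))_{n\ge0}$ is a random walk with independent centered steps of variance $\chi$. By Donsker's theorem, the second term converges to a Brownian motion whose variance per unit time is $\alpha^{-2}\chi\,(p-q)\alpha=(p-q)(1-\alpha)$.
\end{proof}

\section{Density Fluctuations in a Longer Time Scale}

\begin{proof}[\textbf{Proof of Theorem \ref{th:field}}]
Put $\tau=tN^{1+\gamma}$ and $M=\lceil TN^{1+\gamma}\rceil$. Summation by parts gives
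\[
Y_t^{N,\gamma}(G)=\frac1{\sqrt N}\int_\R G'(u)\,H_\tau(Nu+v\tau)\,du.
\]
We have $K_0\ge1$, and integration by parts shows that
\[
\int(1+u^2)G'(u)^2du\le C\|K_0G\|_{L^2}^2\le C\|G\|_k^2 .
\]
So, by the Cauchy--Schwarz inequality,
\[
\sup_{t\le T}\|Y_t^{N,\gamma}-Y_0^{N,\gamma}\|_{-k}^2\le\frac CN\int_\R\frac{\Delta_M(Nu)^2}{1+u^2}\,du.
\]
The variable $\Delta_M(0)$ is at most $CM$ plus the number of rings of $[0,1]$ up to time $M$. Proposition \ref{prop:char} and \eqref{eq:shift} therefore give $\EE_{\nu_\alpha}[\Delta_M(y)^2]\le CM^{2/3+2\epsilon}$ for every $y$. As $\gamma<1/2$, this is $o(N)$ for small $\epsilon$, which proves the first assertion.

The second assertion now concerns only $Y_0^{N,\gamma}$, which is a sum of independent variables. Its finite-dimensional laws converge to those of white noise by Lindeberg's theorem. For tightness, let $e_n$ be the normalized Hermite functions, so that $K_0e_n=(2n+1)e_n$. Then
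\[
\EE_{\nu_\alpha}[Y_0^{N,\gamma}(e_n)^2]\le\frac1N\sum_xe_n(x/N)^2\le1+2\|e_n'\|_{L^2}\le3(2n+1)^{1/2}.
\]
Since $\sum_n(2n+1)^{1/2-k}<\infty$, the laws of $Y_0^{N,\gamma}$ are tight in $\mathcal H_{-k}$.
\end{proof}

\end{document}
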